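\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\DM}{\mathbb D^{(\mu )}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\begin{document}
\title{Ultraslow Diffusion in Rough Media\\ and the Kato Square Root Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Kato square root problem for the operators
$$
Hu=\frac{\partial}{\partial t}(k*u)-\dv \left( A(t,x)\nabla u\right) ,
$$
where $k$ is an arbitrary non-negative non-increasing memory kernel, and the complex elliptic matrix $A$ is only bounded and measurable in all the variables. The domain of $\sqrt H$ is the energy space, and the constants in the two-sided estimate do not depend on the kernel. Fractional diffusion and ultraslow diffusion of distributed order are special cases.

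The theorem holds on $\Rn$ and on bounded Lipschitz domains. The time derivative may be replaced by the generator of any doubly substochastic semigroup commuting with spatial translations. The monotonicity assumption cannot be dropped: the theorem fails for a kernel whose symbol differs from that of the Caputo derivative by a factor uniformly close to one.
\end{abstract}

\section{INTRODUCTION}

Subdiffusion in a medium varying in space and time is described by equations of the form
\begin{equation}\label{eq}
(Bu)(t,x)-\dv \left( A(t,x)\nabla u(t,x)\right) =f(t,x),
\end{equation}
where $B$ is a time derivative with memory. For a power growth of the mean square displacement one takes the Caputo-Dzhrbashyan derivative $\mathbb D^{(\alpha )}$, $0<\alpha <1$. For a logarithmic growth, that is for ultraslow diffusion \cite{CGS}, one takes the distributed order derivative
\begin{equation}\label{dm}
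\DM =\int\limits_0^1\mathbb D^{(\alpha )}\mu (\alpha )\,d\alpha ,\quad \mu \ge 0.
\end{equation}

Kochubei \cite{K1} set the task of bringing the theory of ultraslow diffusion to the level of the classical parabolic theory, and carried it out for $A=I$; see \cite{K2} for more general kernels. Much of the later work is about rough coefficients, to which the Fourier and Laplace transforms do not apply. Weak solutions were constructed by Zacher \cite{Za}. Their H\"older continuity for distributed order and some other kernels is due to Kubica, Ryszewska and Zacher \cite{KRZ1,KRZ2}. For the $L_p$-theory with coefficients measurable in time see Dong and Kim \cite{DK}.

One of the central results of the classical theory with rough coefficients has had no counterpart for \eqref{eq}. This is the description of the domain of the square root, a problem going back to Kato \cite{Ka}. The elliptic case was settled by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}. For $B=\partial /\partial t$, Nystr\"om \cite{N1} treated time-independent coefficients, and Auscher, Egert and Nystr\"om \cite{AEN} treated measurable ones. A second order proof was found in \cite{AtEN}; see also \cite{Ou} for domains, under a H\"older condition in time, and \cite{BEK} for $L_p$-bounds. Recent papers deal with kinetic operators \cite{N2} and fractional spatial gradients \cite{Haa}.

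The square root has a direct meaning for diffusion. It transforms the concentration on the boundary of a half-space into the flux through this boundary. Computing the flux by a formal extraction of the root is among the oldest applications of fractional calculus; see \cite{OS} and the account of Babenko's method in \cite{Po}.

In this paper we prove, for the operator $H=B-\dv A\nabla$, that
\begin{equation}\label{kato0}
C^{-1}\| \sqrt Hu\|_{L_2}\le \| \nabla u\|_{L_2}+\| \sqrt Bu\|_{L_2}\le C\| \sqrt Hu\|_{L_2},
\end{equation}
with equality of the domains (Theorem \ref{main}). The memory kernel is any non-negative non-increasing locally integrable function, and $C$ does not depend on it. To the best of our knowledge, the result is new already for $B=\mathbb D^{(\alpha )}$. The same theorem covers discrete time and non-local terms like $(-\Delta )^s$ or $(\partial /\partial t-\Delta )^\alpha$. The square root estimates of \cite{AHLMT} and \cite{AEN} for a single equation are the cases $B=0$ and $B=\partial /\partial t$; they are not used in the proof. As a consequence, the half-space problem with a prescribed square integrable flux is well-posed (Theorem \ref{half}).

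The known parabolic proofs rest on the geometry of parabolic cubes and on a rapid off-diagonal decay of resolvents. Ultraslow diffusion has neither. If $\mu (0)\ne 0$, the time corresponding to a large distance $r$ is roughly $\exp (\mu (0)r^2)$, so that the natural cylinders are not doubling. The mass of the kernel of $(1+\DM )^{-1}$ beyond a time $t$ decays only as $1/\log t$.

We keep the general plan of \cite{AHLMT}: a principal part, a Carleson condition, test functions, and a decomposition of $\Cn$ into sectors. As in \cite{AtEN}, we group the time derivatives with the resolvents. The new element is that cubes are replaced by averages built from the resolvents of $B$ itself. A pointwise energy estimate (Lemma \ref{energy}) bounds the error of the principal part by the variance of one averaging step, and these variances telescope. No metric on the time axis is needed.

What the proof uses is the maximum principle for $B$, which is expressed in \cite{K1} by the Marchaud form of $\DM$. It cannot be replaced by accretivity and bounds for the symbol. In Theorem \ref{counter} we obtain a real kernel, with a symbol within the factor $1\pm \ep$ of $p^\alpha$, for which \eqref{kato0} is false.

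\section{Diffusion Operators with Memory}

{\bf 2.1. Definitions.} Let $Y$ be a $\sigma$-finite measure space (the ``time axis''), $\Omega \subset \Rn$ an open set, and $X=Y\times \Omega$. Points of $X$ are denoted by $z=(t,x)$. The operators $\nabla$, $\dv$ and $\Delta$ act in $x$, and $\| \cdot \|$ is the norm of $L_2=L_2(X)$. The product $\xi \cdot \zeta =\sum \xi_i\zeta_i$ on $\Cn$ is bilinear. The complex matrix $A(z)$ is measurable and, for some $\kappa \in (0,1]$,
\begin{equation}\label{ell}
\R A(z)\xi \cdot \overline{\xi}\ge \kappa |\xi |^2,\quad |A(z)\xi |\le \kappa^{-1}|\xi |,\quad \xi \in \Cn .
\end{equation}

An operator $T$ on $L_2$ is {\it doubly substochastic} if it preserves positivity and increases neither the $L_1$-norm nor the $L_\infty$-norm. Then $T^*$ has the same property, $T$ extends to $L_1+L_\infty$, and
\begin{equation}\label{cs}
T1\le 1,\quad |T(fg)|^2\le T|f|^2\cdot T|g|^2.
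\end{equation}
Inequalities between functions are understood almost everywhere.

We call $B$ {\it admissible} if $-B$ generates a strongly continuous semigroup of doubly substochastic operators on $L_2$, and one of the following holds:

(a) $\Omega =\Rn$, and the semigroup commutes with translations in $x$;

(b) the semigroup acts only in the variable $t$.

\noindent Together with $B$, the operators $B^*$ and $\sigma +B$, $\sigma >0$, are admissible.

The main example is as follows. Let $b\ge 0$, and let $k\ge 0$ be non-increasing on $(0,\infty )$ and integrable near the origin. Then
$$
\varphi (p)=bp+p\int\limits_0^\infty e^{-pt}k(t)\,dt
$$
is a Bernstein function, and $e^{-s\varphi (p)}$ is the Laplace transform of a measure $\pi_s\ge 0$ on $[0,\infty )$ of mass at most one \cite{SSV}. Convolutions with $\pi_s$ define an admissible operator $B=\varphi (\partial /\partial t)$ for $Y=\mathbb R$, and for $Y=(0,t_0)$, $t_0\le \infty$. In the latter case
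\begin{equation}\label{mem}
Bu=\frac{\partial}{\partial t}\Bigl( bu+\int\limits_0^tk(t-\tau )u(\tau )\,d\tau \Bigr) ,
\end{equation}
with the expression in parentheses vanishing at $t=0$; compare \cite{CP}. The derivative \eqref{dm} with the zero initial condition corresponds to $b=0$ and
$$
k(t)=\int\limits_0^1\frac{t^{-\alpha}}{\Gamma (1-\alpha )}\mu (\alpha )\,d\alpha ,\quad \varphi (p)=\int\limits_0^1p^\alpha \mu (\alpha )\,d\alpha .
$$
Other admissible operators are the backward difference on a uniform time grid, its Bernstein functions, and the negative generators of all L\'evy processes on $\mathbb R\times \Rn$.

\medskip
{\bf 2.2. The operator $H$.} In this subsection we use only that $B$ is m-accretive and that $e^{-sB}$ commutes with the resolvent of the Dirichlet Laplacian $\Delta$. Let $W=L_2(Y;H_0^1(\Omega ))$, and let $W^*$ be its antidual. The semigroup extends to $W^*$, and we keep the letter $B$ for the extended operator. Put
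$$
\W =\{ u\in W:\ u\text{ belongs to the domain of $B$ in }W^*\} .
$$
If $u\in \W$, the functions $u^\ep =(1-\ep \Delta )^{-1}u$ belong to the $L_2$-domain $\Dom (B)$, and
\begin{equation}\label{moll}
u^\ep \to u\text{ in }W,\quad Bu^\ep \to Bu\text{ in }W^*.
\end{equation}
Hence $\R \langle Bu,u\rangle \ge 0$ on $\W$. We write $H=B-\dv A\nabla$ both for the mapping $\W \to W^*$ and for its part in $L_2$. The next statement is essentially contained in Chapter 3 of \cite{LM}.

\begin{prop}\label{lions}
For $\sigma >0$ the mapping $\sigma +H:\ \W \to W^*$ is bijective. The operator $H$ is m-accretive on $L_2$, and $H^*$ corresponds to $B^*$ and $A^*$. If matrices $A_i$ satisfy \eqref{ell} and $A_i\to A$ almost everywhere, then $(\sigma +H_i)^{-1}f\to (\sigma +H)^{-1}f$ in $W$ for each $f\in W^*$.
\end{prop}

{\it Proof}. The inequality
\begin{equation}\label{coer}
\sigma \| u\|^2+\kappa \| \nabla u\|^2\le \R \langle (\sigma +H)u,u\rangle
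\end{equation}
gives uniqueness and accretivity. To solve $(\sigma +H)u=f$, replace $B$ by the bounded accretive operator $B_\ep =B(1+\ep B)^{-1}$. The Lax-Milgram lemma yields solutions $u_\ep$ bounded in $W$, with $B_\ep u_\ep$ bounded in $W^*$. Along a sequence $\ep \to 0$, $u_\ep$ converges weakly in $W$ to some $u$, and $(1+\ep B)^{-1}u_\ep =u_\ep -\ep B_\ep u_\ep$ converges weakly to $u$ in $W^*$. The graph of $B$ is weakly closed, so $u\in \W$ is a solution.

By \eqref{moll}, the operator defined by $B^*$ and $A^*$ is contained in $H^*$. Both are m-accretive, so they coincide. Finally, with $u=(\sigma +H)^{-1}f$,
$$
(\sigma +H_i)^{-1}f-u=(\sigma +H_i)^{-1}\dv \left( (A_i-A)\nabla u\right) ,
$$
which tends to zero by \eqref{coer}. $\qquad \blacksquare$

\medskip
{\bf 2.3. The square root.} Set $\lambda_j=2^{-j}$, $j\in \mathbb Z$. We use a standard consequence of the quadratic estimates for m-accretive operators (\cite{Mc2}; \cite{Ha}, Chapters 6 and 7). If $H$ is any m-accretive operator on a Hilbert space, then
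\begin{equation}\label{sq}
\| \sqrt Hu\|^2\asymp \int\limits_0^\infty \| u-(1+\lambda^2H)^{-1}u\|^2\frac{d\lambda}{\lambda^3}\asymp \sum\limits_j\lambda_j^{-2}\| u-(1+\lambda_j^2H)^{-1}u\|^2
\end{equation}
with absolute constants, and $u\in \Dom (\sqrt H)$ exactly when the sum is finite. Recall also that $(\sqrt H)^*=\sqrt{H^*}$, and that $\sqrt{\sigma +H}-\sqrt H$ extends to a bounded operator of norm $O(\sqrt \sigma )$.

Define the energy space and its seminorm by
$$
\mathcal V=W\cap \Dom (\sqrt B),\quad [u]=\| \nabla u\| +\| \sqrt Bu\| .
$$

\begin{teo}\label{main}
Let $\Omega$ be $\Rn$ or a bounded Lipschitz domain. Suppose that $B$ is admissible and $A$ satisfies \eqref{ell}. Then $\Dom (\sqrt H)=\mathcal V$, and
$$
C^{-1}[u]\le \| \sqrt Hu\| \le C[u],\quad u\in \mathcal V.
$$
The constant $C$ depends only on $n$, $\kappa$ and $\Omega$.
\end{teo}

The proof occupies Sections 3--5. There $C$ denotes various constants of this kind, and
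$$
E_j=(1+\lambda_j^2H)^{-1},\quad R_j=(1+\lambda_j^2B)^{-1}.
$$

\section{Averages and a Pointwise Energy Estimate}

Throughout Sections 3 and 4, $\Omega =\Rn$.

\medskip
{\bf 3.1. The averaging operators.} Fix $\delta =\kappa^{3/2}/2$. Let $\eta_j$ be the probability density on $\Rn$ proportional to $e^{-\delta |x|/\lambda_j}$, and let $K_j$ be the convolution with $\eta_j$ in $x$. Put
$$
T_j=K_jR_j,\quad T_{l,j}=T_lT_{l+1}\cdots T_{j-1}\ \ (T_{l,l}=1),\quad P_l=\lim\limits_{j\to \infty}T_{l,j}.
$$
All these operators are doubly substochastic, and they commute with each other, with $\nabla$ and with $B$. On the dense set $W\cap \Dom (B)$ we have $\| (1-T_j)u\| \le C\lambda_j\| \nabla u\| +\lambda_j^2\| Bu\|$. Therefore the limit exists strongly, and $P_j\to 1$ strongly as $j\to \infty$. Note that $P_j=T_jP_{j+1}$.

For $j>l$, the resolvent identity and the triangle inequality give
$$
R_lR_j=\frac{\lambda_l^2R_l-\lambda_j^2R_j}{\lambda_l^2-\lambda_j^2}\le \frac{R_l}{1-4^{l-j}},\qquad
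\eta_l*\eta_j\le \eta_l\int\limits_{\Rn}e^{\delta |y|/\lambda_l}\eta_j(y)\,dy=\frac{\eta_l}{(1-2^{l-j})^n},
$$
where operators are compared on non-negative functions. Thus
\begin{equation}\label{dom}
T_lT_j\le (1+C2^{l-j})T_l,\quad T_{l,j}\le CT_l,\quad T_{l,j}K_j\le CT_l,\qquad j>l.
\end{equation}

By {\it a weight of level} $l$ we mean a function $\rho =T_l^*h$, where $h\ge 0$ is bounded and $\int_Xh=1$. We write $\| f\|_\rho^2=\int_X\rho |f|^2$. A weight is bounded, $\int \rho \le 1$, and
\begin{equation}\label{wt}
|\nabla \rho |\le \delta \lambda_l^{-1}\rho ,\quad \rho (t,x+y)\le e^{\delta |y|/\lambda_l}\rho (t,x),\quad B^*\rho =\lambda_l^{-2}(K_lh-\rho ).
\end{equation}
Since $h$ is arbitrary, estimates valid for all weights yield pointwise estimates.

For a vector function $F\in L_2$, define the variance of the $j$-th step:
$$
V_j(F)=T_j|P_{j+1}F|^2-|P_jF|^2\ge 0.
$$
For a constant vector $c$,
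$$
T_j|P_{j+1}F-c|^2=T_j|P_{j+1}F|^2-2\R \overline c\cdot P_jF+|c|^2T_j1.
$$
An inequality between quadratic polynomials in $c,\overline c$, valid almost everywhere for each $c$, is valid almost everywhere for all $c$ at once. So we may substitute into it a value of $c$ depending on $z$. In this sense,
\begin{equation}\label{var}
\left( T_j|P_{j+1}F-c|^2\right) (z)\le V_j(F)(z)\quad \text{for }c=P_jF(z).
\end{equation}

\begin{lem}\label{avg}
Let $F\in L_2$. Then
\begin{equation}\label{grad}
\lambda_j^2|\nabla P_jF|^2\le V_j(F),\qquad \sum\limits_{j\in \mathbb Z}\int\limits_XV_j(F)\le \| F\|^2.
\end{equation}
For each weight $\rho$ of level $l$,
\begin{equation}\label{loc}
\sup\limits_{j>l}\| P_jF\|_\rho^2+\sum\limits_{j>l}\int\limits_X\rho V_j(F)\le C\| F\|_\rho^2.
\end{equation}
\end{lem}

{\it Proof}. The kernel $\nabla \eta_j$ has mean zero, and $|\nabla \eta_j|\le \lambda_j^{-1}\eta_j$. Hence
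$$
\lambda_j|\nabla P_jF|=\lambda_j\left| \nabla \eta_j*R_j(P_{j+1}F-c)\right| \le \left( T_j|P_{j+1}F-c|^2\right)^{1/2},
$$
and \eqref{var} gives the first inequality. The second one follows by summing $\int V_j(F)\le \| P_{j+1}F\|^2-\| P_jF\|^2$.

By \eqref{cs} and \eqref{dom}, $\| T_jF\|_\rho^2\le (1+C2^{l-j})\| F\|^2_\rho$ for $j>l$. This bounds the supremum in \eqref{loc}. It remains to sum the inequalities
$$
\int\limits_X\rho V_j(F)\le (1+C2^{l-j})\| P_{j+1}F\|_\rho^2-\| P_jF\|_\rho^2.\qquad \blacksquare
$$

\medskip
{\bf 3.2. The energy estimate.} Let
$$
\Theta_jF=\lambda_jE_j\dv (AF).
$$
We assume for the time being that $A=I$ outside a set of finite measure; this restriction will be removed in Theorem \ref{quad}. Then $\dv (Ac)=\dv ((A-I)c)\in W^*$ for $c\in \Cn$, so that $\Theta_j$ is defined on $L_2+\Cn$. We write $\Theta_jc=\gamma_j\cdot c$, where $\gamma_j$ is a $\Cn$-valued function on $X$.

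\begin{lem}\label{energy}
Let $f\in L_2$, $F\in L_2+\Cn$, and $v=E_jf+\Theta_jF$. For each weight $\rho$ of level $l\le j$,
\begin{equation}\label{en1}
\| v\|_\rho +\lambda_j\| \nabla v\|_\rho \le C\left( \| f\|_\rho +\| F\|_\rho \right) .
\end{equation}
Moreover,
\begin{equation}\label{en2}
K_j|v|^2\le CT_j\left( |f|^2+|F|^2\right) .
\end{equation}
\end{lem}

{\it Proof}. We first check an abstract form of the convexity inequality used in \cite{Za}:
\begin{equation}\label{conv}
2\R \langle Bv,\rho v\rangle \ge \int\limits_X|v|^2B^*\rho ,\quad v\in \W .
\end{equation}
By \eqref{moll}, we may take $v\in \Dom (B)$. From \eqref{cs},
$$
2\R \overline v(v-e^{-sB}v)\ge |v|^2-|e^{-sB}v|^2\ge |v|^2-e^{-sB}|v|^2.
$$
Multiply by $\rho /s$ and integrate. The quotients $(\rho -e^{-sB^*}\rho )/s$ tend to $B^*\rho$ in $L_2$ as $s\to 0$, and they are bounded by $\| B^*\rho \|_{L_\infty}$. This proves \eqref{conv}.

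Now pair the equation $v+\lambda_j^2Hv=f+\lambda_j\dv (AF)$ with $\rho v\in W$. A constant part of $F$ causes no difficulty, because $\rho v$ and $\nabla (\rho v)$ are integrable. Put $\theta =\lambda_j^2/\lambda_l^2\le 1$ and $g=\lambda_j|\nabla v|$. By \eqref{wt} and \eqref{conv},
\begin{multline*}
\left( 1-\frac \theta 2\right) \| v\|_\rho^2+\frac \theta 2\int\limits_Xh\,K_l|v|^2+\kappa \| g\|_\rho^2\\
\le \frac \delta \kappa \| g\|_\rho \| v\|_\rho +\| f\|_\rho \| v\|_\rho +\frac 1\kappa \| F\|_\rho \left( \| g\|_\rho +\| v\|_\rho \right) .
\end{multline*}
By the choice of $\delta$, the first term on the right is at most $\frac \kappa 4\| g\|_\rho^2+\frac 14\| v\|_\rho^2$. Young's inequality gives \eqref{en1}. For $l=j$ it also gives $\int hK_j|v|^2\le C\int hT_j(|f|^2+|F|^2)$, which is \eqref{en2}. $\qquad \blacksquare$

\medskip
Note that the left-hand side of \eqref{en2} contains no averaging in time. Introduce the quadratic forms
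$$
q_j(z,c)=\left( K_j|\gamma_j\cdot c|^2\right) (z),\quad c\in \Cn .
$$
By \eqref{en2},
\begin{equation}\label{gam}
q_j(\cdot ,c)\le |c|^2K_j|\gamma_j|^2\le C|c|^2.
\end{equation}
Apply \eqref{en2} to $P_{j+1}F-c$, and then put $c=P_jF(z)$. By \eqref{var} and the triangle inequality we obtain, for $F\in L_2$ and $e\in \Cn$, the principal part approximation
\begin{equation}\label{pp}
\left| \left( K_j|\Theta_j(e+P_{j+1}F)|^2\right)^{1/2}(z)-q_j(z,e+P_jF(z))^{1/2}\right| \le CV_j(F)^{1/2}(z).
\end{equation}

\section{The Quadratic Estimate}

{\bf 4.1. Test functions.} Our test functions are not cut off, either in space or in time. They are localized only by the weights.

\begin{prop}\label{test}
There is a constant $C_1=C_1(n,\kappa )\ge 1$ with the following property. For each $l\in \mathbb Z$ and each unit vector $e\in \Cn$ there exists $w\in W$ such that the functions $D_j=P_j\nabla w$ satisfy
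$$
|D_l|\le \frac 14,\qquad T_{l,j}|D_j|^2\le C_1\quad (j>l),\qquad \sum\limits_{j\ge l}T_{l,j}\left[ q_j(\cdot ,e+D_j)\right] \le C_1.
$$
\end{prop}

{\it Proof}. Let $m=l+r$, $r\ge 1$, and $w=\lambda_m\Theta_me\in \W$. By \eqref{gam}, $|K_mw|\le C\lambda_m$. We can write $P_l=P'K_lK_m$ with a doubly substochastic operator $P'$. Therefore
$$
|D_l|=|P'(\nabla \eta_l*K_mw)|\le C\lambda_m/\lambda_l=C2^{-r}.
$$
Fix $r=r(n,\kappa )$ so that $|D_l|\le 1/4$.

The function $w$ solves the equation
\begin{equation}\label{weq}
Bw=\dv G-\lambda_m^{-2}w,\qquad G=(A-I)e+A\nabla w\in L_2.
\end{equation}
Let $\rho =T_l^*h$ be a weight of level $l$. By \eqref{en1},
\begin{equation}\label{wb}
\lambda_m^{-1}\| w\|_\rho +\| \nabla w\|_\rho +\| G\|_\rho \le C.
\end{equation}
For $j>l$, \eqref{dom} and \eqref{loc} give $\int hT_{l,j}|D_j|^2\le C\| D_j\|_\rho^2\le C$. This is the second assertion.

Next we derive the regularity of $w$ in time from its equation. Write $w_j=P_jw$. We claim that
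\begin{equation}\label{reg}
\sum\limits_{j>l}\left( \lambda_j^2\| Bw_j\|_\rho^2+\lambda_j^{-2}\| w-w_j\|_\rho^2\right) \le C.
\end{equation}
By \eqref{weq}, $Bw_j=\dv P_jG-\lambda_m^{-2}P_jw\in L_2$. Lemma \ref{avg} gives
$$
\lambda_j^2\| Bw_j\|_\rho^2\le C\int\limits_X\rho V_j(G)+C\lambda_j^2\lambda_m^{-4}\| w\|_\rho^2,
$$
and the sum over $j>l$ is bounded by \eqref{loc} and \eqref{wb}. For the other part of \eqref{reg} we use the identity
\begin{equation}\label{step}
w_{i+1}-w_i=(1-K_i)w_{i+1}+\lambda_i^2Bw_i.
\end{equation}
The kernel $\eta_i$ is even. By \eqref{wt}, a translation by $y$ increases $\| \cdot \|_\rho$ at most by the factor $e^{\delta |y|/(2\lambda_l)}$. So Taylor's formula and \eqref{grad} give, for $i>l$,
$$
\| (1-K_i)w_{i+1}\|_\rho \le C\lambda_i^2\| \nabla D_{i+1}\|_\rho \le C\lambda_i\Bigl( \int\limits_X\rho V_{i+1}(\nabla w)\Bigr)^{1/2}.
$$
Thus the numbers $d_i=\lambda_i^{-1}\| w_{i+1}-w_i\|_\rho$ satisfy $\sum_{i>l}d_i^2\le C$. Since $\lambda_j^{-1}\| w-w_j\|_\rho \le \sum_{i\ge j}2^{j-i}d_i$, we arrive at \eqref{reg}.

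By \eqref{weq} and the definition of $H$,
$$
\dv A(e+\nabla w_{j+1})=H(w-w_{j+1})+Bw_{j+1}+\lambda_m^{-2}w.
$$
As $\lambda_j^2E_jH=1-E_j$ on $\W$, this means that
$$
\Theta_j(e+D_{j+1})=\lambda_j^{-1}(1-E_j)(w-w_{j+1})+\lambda_jE_j\left( Bw_{j+1}+\lambda_m^{-2}w\right) .
$$
From \eqref{en1}, \eqref{wb} and \eqref{reg} we get $\sum_{j>l}\| \Theta_j(e+D_{j+1})\|_\rho^2\le C$. Finally, \eqref{pp}, \eqref{dom} and \eqref{loc} yield
$$
\sum\limits_{j>l}\int\limits_Xh\,T_{l,j}\left[ q_j(\cdot ,e+D_j)\right] \le C\sum\limits_{j>l}\Bigl( \| \Theta_j(e+D_{j+1})\|_\rho^2+\int\limits_X\rho V_j(\nabla w)\Bigr) \le C.
$$
The term with $j=l$ is bounded by \eqref{gam}. $\qquad \blacksquare$

\medskip
{\bf 4.2. The Carleson condition.} In the next proof a convex function does the work of the stopping time argument of \cite{AHLMT}.

\begin{prop}\label{carl}
There is a constant $C_0=C_0(n,\kappa )$ such that
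$$
\sum\limits_{j\ge l}T_{l,j}K_j|\gamma_j|^2\le C_0\quad \text{for all }l\in \mathbb Z.
$$
\end{prop}

{\it Proof}. Let $\ep =1/(8C_1)$. The set $\Cn \setminus \{ 0\}$ is covered by finitely many sectors
$$
\Gamma_e=\left\{ \gamma \ne 0:\ \left| \gamma /|\gamma |-\overline e\right| \le \ep /12\right\} ,\quad |e|=1,
$$
and their number depends only on $n$ and $\kappa$. It suffices to prove the estimate with $K_j|\gamma_j|^2$ replaced by
$$
a_j=K_j\left( |\gamma_j|^2\mathbf 1_{\{ \gamma_j\in \Gamma_e\}}\right) .
$$

Call a vector $D\in \Cn$ {\it good} if $\frac 12+\R \overline e\cdot D>\ep |D|^2$. In this case $\R \overline e\cdot (e+D)>\frac 12$ and $|e+D|\le 3/\ep$, so that $|\gamma \cdot (e+D)|\ge |\gamma |/4$ on $\Gamma_e$. Hence
\begin{equation}\label{good}
a_j(z)\le 16q_j(z,D)\quad \text{for good }D.
\end{equation}

Fix a positive integer $J$. Put $N_{J+1}=0$ and $N_j=a_j+T_jN_{j+1}$ for $|j|\le J$. The number $M=\max_{|j|\le J}\| N_j\|_{L_\infty}$ is finite by \eqref{gam}. We have to bound it independently of $J$, and we may assume that $M>0$. Consider the function
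$$
\Psi (D,N)=\max \left\{ N-M+\ep M\left( \tfrac 12+\R \overline e\cdot D\right) ,\ \ep^2M|D|^2\right\} .
$$
If $N\le M$, the first entry can exceed the second only for good $D$. If $N=0$, it never does, since $\ep |D|-\frac 12\le \ep^2|D|^2$.

Let $|l|\le J$, and take $D_j$ from Proposition \ref{test}. By \eqref{good},
$$
\Psi (D_j,N_j)\le \Psi (D_j,N_j-a_j)+16q_j(\cdot ,e+D_j).
$$
Here $D_j=T_jD_{j+1}$ and $N_j-a_j=T_jN_{j+1}$. The first entry of $\Psi$ is affine with a negative constant term, and the second is quadratic. So \eqref{cs} gives $\Psi (D_j,N_j-a_j)\le T_j\Psi (D_{j+1},N_{j+1})$. Iterating from $j=l$ to $j=J$ we find that
$$
\Psi (D_l,N_l)\le 16C_1+\ep^2M\,T_{l,J+1}|D_{J+1}|^2\le 16C_1+\frac{\ep M}8.
$$
On the other hand, $\Psi (D_l,N_l)\ge N_l-M+\ep M/4$, because $|D_l|\le 1/4$. Therefore $N_l\le 16C_1+(1-\ep /8)M$ for all $|l|\le J$, and $M\le 128C_1/\ep$. $\qquad \blacksquare$

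\medskip
{\bf 4.3. Summation over the scales.} Now we can prove the main analytic estimate.

\begin{teo}\label{quad}
For every matrix $A$ satisfying \eqref{ell} and every $F\in L_2$,
$$
\sum\limits_{j\in \mathbb Z}\| \Theta_jP_{j+1}F\|^2\le C\| F\|^2.
$$
\end{teo}

{\it Proof}. Suppose first that $A=I$ outside a set of finite measure. Write $F_j=P_jF$, and let now $a_j=K_j|\gamma_j|^2$. Integrating \eqref{pp} with $e=0$ and using \eqref{gam}, we get
$$
\| \Theta_jF_{j+1}\|^2\le 2\int\limits_Xa_j|F_j|^2+C\int\limits_XV_j(F).
$$
The last terms are summed by \eqref{grad}.

For the first terms we use the Bellman function of the Carleson embedding theorem \cite{NT}. Let $N_{J+1}=0$ and $N_j=a_j+T_jN_{j+1}$, so that $N_j\le C_0$ by Proposition \ref{carl}. Put $U_j=|F_j|^2/(C_0+N_j)$. By \eqref{cs},
$$
T_jU_{j+1}\ge \frac{|F_j|^2}{C_0+N_j-a_j}\ge U_j+\frac{a_j|F_j|^2}{4C_0^2}.
$$
Integration and summation give $\sum_{|j|\le J}\int a_j|F_j|^2\le 4C_0^2\int U_{J+1}\le 4C_0\| F\|^2$.

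For a general $A$, exhaust $X$ by sets of finite measure and replace $A$ by $I$ outside them. The operators $P_j$ do not change, and the result follows from Proposition \ref{lions} and Fatou's lemma. $\qquad \blacksquare$

\section{The Domain of the Square Root}

Here we prove Theorem \ref{main}.

\medskip
{\bf 5.1. The upper estimate on $\Rn$.} Let $u\in \mathcal V$ and $u_j=P_ju\in W\cap \Dom (B)$. Then
$$
\lambda_j^{-1}(1-E_j)u=\lambda_j^{-1}(1-E_j)(u-u_{j+1})+\lambda_jE_jBu_{j+1}-\Theta_jP_{j+1}\nabla u.
$$
Put $d_i=\lambda_i^{-1}\left( \| (1-K_i)u\| +\| (1-R_i)u\| \right)$. We have $|1-\widehat{\eta_i}(\xi )|\le C\min (1,\lambda_i^2|\xi |^2)$. Plancherel's theorem and \eqref{sq}, applied to $B$, give $\sum d_i^2\le C[u]^2$. Also,
$$
\lambda_i\| Bu_i\| \le d_i,\qquad \lambda_j^{-1}\| u-u_j\| \le \sum\limits_{i\ge j}2^{j-i}d_i.
$$
By Theorem \ref{quad} and \eqref{sq},
\begin{equation}\label{up}
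\mathcal V\subset \Dom (\sqrt H),\qquad \| \sqrt Hu\| \le C[u].
\end{equation}

\medskip
{\bf 5.2. The upper estimate on a domain.} Now $B$ acts only in $t$. If $\Omega$ is the half-space $\{ x_n>0\}$, extend $A$ by reflection. The resolvent on $\Rn$ preserves odd functions and acts on them as the Dirichlet resolvent, so \eqref{up} holds. The domain above a Lipschitz graph is mapped onto a half-space by a bi-Lipschitz change of $x$ with unit Jacobian. Hence \eqref{up} holds there too.

Let $\Omega$ be a bounded Lipschitz domain. Multiplication by a smooth function of $x$ commutes with $B$ and $\sqrt B$, and $\| u\| \le C\| \nabla u\|$ on $W$. Using a partition of unity, we may assume that $u$ is supported in $x$ in a fixed compact subset of an open set $O$ with $O\cap \Omega =O\cap \Omega'$. Here $\Omega'$ is $\Rn$ or a graph domain. Choose $\chi \in C_0^\infty (O)$, $0\le \chi \le 1$, equal to one near this compact set.

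Extend $A$ by the identity matrix, and let $v=E_j'u$, where $E_j'$ is the resolvent on $\Omega'$. Then
$$
(1+\lambda_j^2H)(\chi v)=u-\lambda_j^2\left( A\nabla v\cdot \nabla \chi +\dv ((v-u)A\nabla \chi )\right) .
$$
For $j\ge 0$, \eqref{coer} gives $\| E_ju-\chi v\| \le C\lambda_j^2\| \nabla v\| +C\| u-v\|$ and $\kappa \lambda_j^2\| \nabla v\|^2\le \| u-v\| \| u\|$. Since $\| u-\chi v\| \le \| u-v\|$, it follows that
$$
\lambda_j^{-2}\| (1-E_j)u\|^2\le C\lambda_j^{-2}\| (1-E_j')u\|^2+C\lambda_j^2\| u\|^2,\quad j\ge 0.
$$
The terms of \eqref{sq} with $j<0$ contribute at most $C\| u\|^2$. This proves \eqref{up} for $\Omega$.

\medskip
{\bf 5.3. The lower estimate.} The operator $B$ need not be normal, and the domains of $\sqrt B$ and $\sqrt{B^*}$ may differ. So the usual duality argument has to be modified. We replace $B$ by $\sigma +B$, $\sigma >0$, without changing the notation. The constants will not depend on $\sigma$, and at the end we let $\sigma \to 0$. Now $H:\ \W \to W^*$ is bijective. Let $\Pi_j$ be the spectral projection of $-\Delta$ corresponding to $[0,\lambda_j^{-2}]$.

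Let $F\in L_2$ and $w=H^{-1}\dv F$. Then $\| \nabla w\| \le C\| F\|$, and
$$
Bw=\dv (F+A\nabla w)=(-\Delta )^{1/2}g,\quad \| g\| \le C\| F\| .
$$
We have
$$
\lambda_j^{-1}(1-R_j)w=R_j\lambda_j(-\Delta )^{1/2}\Pi_jg+(1-R_j)\lambda_j^{-1}(1-\Pi_j)w.
$$
By the spectral theorem, the sum of the squared norms is at most $C(\| g\|^2+\| \nabla w\|^2)$. So $w\in \mathcal V$, and $\| \sqrt Hw\| \le C\| F\|$ by \eqref{up}. For $u\in \Dom (H^*)$ we get
$$
|\langle F,\nabla u\rangle |=|\langle w,H^*u\rangle |=|\langle \sqrt Hw,\sqrt{H^*}u\rangle |\le C\| F\| \| \sqrt{H^*}u\| .
$$
Interchange $H$ and $H^*$. As $\Dom (H)$ is a core for $\sqrt H$, we obtain
\begin{equation}\label{riesz}
\Dom (\sqrt H)\subset W,\qquad \| \nabla u\| \le C\| \sqrt Hu\| .
\end{equation}

It remains to estimate $\sqrt Bu$. Consider first $H_0=B-\Delta$, with the resolvents $E_j^0$. For $v\in \Dom (H_0)$, accretivity and commutation give $\R \langle B\Pi_jv,-\Delta \Pi_jv\rangle \ge 0$. Hence $\| B\Pi_jv\| \le \| H_0v\|$ for all $j$, so that $v\in \Dom (B)$ and $\| Bv\| \le \| H_0v\|$. Therefore, for all $v\in L_2$,
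$$
\| (1-R_j)v\| \le 2\| (1-E_j^0)v\| +\lambda_j^2\| BE_j^0v\| \le 3\| (1-E_j^0)v\| .
$$
Together with \eqref{sq} and \eqref{riesz}, this proves the theorem for $H_0$, and likewise for $H_0^*$.

Now let $u\in \Dom (H)$ and $v\in \Dom (H_0^*)$. By \eqref{up} for $H^*$ and the theorem for $H_0^*$,
$$
|\langle u,H_0^*v\rangle |=\left| \langle \sqrt Hu,\sqrt{H^*}v\rangle +\langle (I-A)\nabla u,\nabla v\rangle \right| \le C\| \sqrt Hu\| \| \sqrt{H_0^*}v\| .
$$
Since $H_0^*$ is invertible, $\sqrt{H_0^*}v$ runs over the whole of $\Dom (\sqrt{H_0^*})$. Hence $u\in \Dom (\sqrt{H_0})$, and
$$
\| \sqrt Bu\| \le C\| \sqrt{H_0}u\| \le C\| \sqrt Hu\| .
$$
This extends from the core to $\Dom (\sqrt H)$, and Theorem \ref{main} is proved. $\qquad \blacksquare$

\section{Applications to Diffusion}

In this section $\Omega$ and $A$ are as in Theorem \ref{main}.

\medskip
{\bf 6.1. The ultraslow diffusion operator.} Let $Y=\mathbb R$ or $Y=(0,\infty )$. In the second case we extend functions by zero to $t<0$. Then $\mathbb D^{(\beta )}$ is understood as the Fourier multiplier $(i\tau )^\beta$.

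\begin{cor}
Let $\mu \ge 0$ be integrable, and $H=\DM -\dv A\nabla$. Then
$$
\| \sqrt Hu\|^2\asymp \| \nabla u\|^2+\int\limits_0^1\| \mathbb D^{(\alpha /2)}u\|^2\mu (\alpha )\,d\alpha ,
$$
with constants independent of $\mu$. The domain of $\sqrt H$ consists of all $u\in W$ for which the right-hand side is finite.
\end{cor}

{\it Proof}. On the line, $\sqrt B$ is the multiplier $\sqrt{\varphi (i\tau )}$. For a fixed $\tau$ the numbers $(i\tau )^\alpha$, $0\le \alpha \le 1$, lie in one quadrant. So $2^{-1/2}\varphi (|\tau |)\le |\varphi (i\tau )|\le \varphi (|\tau |)$, and we apply Plancherel's theorem. On the half-line, the operators $R_j$ are the restrictions of those on the line to functions vanishing for $t<0$, and we use \eqref{sq}. $\qquad \blacksquare$

\medskip
By Proposition 2.2 of \cite{K1}, for $\mu \in C^2[0,1]$ with $\mu (0)\mu (1)\ne 0$, the weight $\varphi (|\tau |)$ behaves like $\mu (1)|\tau |/\log |\tau |$ at infinity and like $\mu (0)/\log (1/|\tau |)$ at the origin.

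\medskip
{\bf 6.2. The boundary flux.} Let $Y=(0,t_0)$, $t_0<\infty$, and let $B$ be the operator \eqref{mem} with $\varphi \not\equiv 0$. We add a spatial variable $x_0>0$ and consider the equation
\begin{equation}\label{hs}
Bu=\frac{\partial^2u}{\partial x_0^2}+\dv \left( A(t,x)\nabla u\right) .
\end{equation}
By a solution we mean a bounded continuous function $u:\ [0,\infty )\to L_2(X)$, twice continuously differentiable for $x_0>0$, such that $u(x_0)\in \Dom (H)$ and $u''=Hu$ for $x_0>0$. Its {\it flux} is the $L_2$-limit of $-u'(x_0)$ as $x_0\to 0$, if the limit exists.

\begin{teo}\label{half}
$\mathrm{(i)}$ For each $g\in L_2$ there is exactly one solution of \eqref{hs} with $u(0)=g$. It has a flux $f$ if and only if $g\in \mathcal V$. In this case
$$
\| f\| \asymp [g]\asymp \sup\limits_{x_0\ge 0}[u(x_0)],
$$
with constants independent of the kernel and of $t_0$.

$\mathrm{(ii)}$ Each $f\in L_2$ is the flux of exactly one solution.
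\end{teo}

{\it Proof}. We have $\| e^{-sB}\| \le \pi_s([0,t_0])\le e^{t_0-s\varphi (1)}$, so $B$ is invertible. By Theorem \ref{main}, $\sqrt H$ and its adjoint are bounded below. Thus $\sqrt H$ is invertible, and the analytic contraction semigroup $e^{-x_0\sqrt H}$ decays exponentially. The function $e^{-x_0\sqrt H}g$ is a solution.

Conversely, let $u$ be a solution and $\widetilde u=H^{-1}u$. The functions $\widetilde u$ and $\widetilde u''=u$ are bounded, and hence so is $\widetilde u'$. The bounded function $v=\widetilde u'+\sqrt H\widetilde u$ satisfies $v'=\sqrt Hv$. Therefore $v(x_0)=e^{-s\sqrt H}v(x_0+s)\to 0$ as $s\to \infty$. So $v=0$ and $u=e^{-x_0\sqrt H}u(0)$.

The flux exists exactly when $g\in \Dom (\sqrt H)$, and it equals $\sqrt Hg$. Both assertions now follow from Theorem \ref{main}. $\qquad \blacksquare$

\medskip
The flux is stable under rough perturbations of the medium.

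\begin{cor}
Let $B$ be admissible, and let $H,H'$ correspond to matrices $A,A'$ satisfying \eqref{ell}. Then
$$
\| \sqrt Hu-\sqrt{H'}u\| \le C\| A-A'\|_{L_\infty}[u],\quad u\in \mathcal V,
$$
where $C$ does not depend on $B$.
\end{cor}

{\it Proof}. By Theorem \ref{main}, we may assume that $0<\| A-A'\|_{L_\infty}<\kappa /2$. Let $H_\zeta$ correspond to $A+\zeta (A'-A)/\| A'-A\|_{L_\infty}$, $|\zeta |<\kappa /2$. The resolvents of $H_\zeta$ are holomorphic in $\zeta$, and so are the functions $\sqrt{H_\zeta}(1+\lambda^2H_\zeta )^{-1}u$. These are bounded by $C[u]$ and tend to $\sqrt{H_\zeta}u$ as $\lambda \to 0$. The limit is therefore holomorphic, and Schwarz's lemma applies. $\qquad \blacksquare$

\section{Non-Monotone Kernels}

{\bf 7.1. A counterexample.} Let $n=1$, $X=\mathbb R\times \mathbb R$, $0<\alpha <1$ and $0<\ep <\cos (\pi \alpha /2)$. Denote by $\mathcal S$ the set of functions $S(\zeta )=\sum_{m\ge 0}s_m\zeta^m$ with real coefficients, holomorphic in the unit disk, continuous on its closure, and such that $|S|\le \ep$. For $S\in \mathcal S$ put
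\begin{equation}\label{symb}
B=\varphi (\partial /\partial t),\qquad \varphi (p)=p^\alpha \left( 1+S(e^{-p})\right) .
\end{equation}
This is a derivative with the real memory kernel
$$
k(t)=\frac 1{\Gamma (1-\alpha )}\Bigl( t^{-\alpha}+\sum\limits_{0\le m<t}s_m(t-m)^{-\alpha}\Bigr) .
$$
The values $\varphi (i\tau )$ lie in a sector of half-angle less than $\pi /2$, so Sect. 2.2 applies. The space $\mathcal V$ is the same as for the Caputo derivative of order $\alpha$.

\begin{teo}\label{counter}
There exist $S\in \mathcal S$ and a complex measurable function $a(t,x)$, $|a-1|\le \ep$, such that $\mathcal V\not\subset \Dom (\sqrt H)$ for $H=B-\partial_xa\partial_x$.
\end{teo}

The proof reduces the square root estimate to the boundedness of a triangular truncation. This obstruction, and the use of lacunary frequencies to produce it, come from the counterexamples of McIntosh \cite{Mc1} and Mei \cite{Mei}. Here the truncation acts on the memory kernel.

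Put $\Phi (s)=\left( 1+e^{i\pi \alpha /2}(1+s)\right)^{-1}$; this function is holomorphic for $|s|<\sqrt 2$. Let
$$
\Phi (S(\zeta ))=\sum\limits_{m\ge 0}g_m\zeta^m,\qquad \sigma_d(S)=\sum\limits_{r=0}^{d-1}\left( 1-\frac rd\right) g_{d+r}.
$$

\begin{lem}\label{fejer}
There exists $S\in \mathcal S$ such that $\sup_d|\sigma_d(S)|=\infty$.
\end{lem}

{\it Proof}. Otherwise, by Baire's theorem, the continuous functions $\sigma_d$ are uniformly bounded on a non-empty open subset of $\mathcal S$. This subset contains a polynomial $S$ with $\max |S|<\ep$. Fej\'er's sums $h_M(\zeta )=\sum_{r=1}^M(\zeta^r-\zeta^{-r})/r$ are bounded by 4 on the unit circle. So for a fixed small $\theta >0$ the subset also contains $S+\theta \zeta^dh_M$, for all $M$ and all $d\ge 3M$. We have
$$
\Phi (S+\theta \zeta^dh_M)=\sum\limits_{m\ge 0}\zeta^{md}\psi_m,\qquad \psi_m=\frac{(\theta h_M)^m}{m!}\Phi^{(m)}(S).
$$
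The Laurent coefficients of $\psi_m$ decay exponentially and vanish for indices below $-mM$. The terms with $m\ge 3$ do not contribute to $\sigma_d$. As $d\to \infty$ with $M$ fixed, the contributions of $m=0$ and $m=2$ tend to zero. The contribution of $m=1$ tends to the sum of the coefficients of $\psi_1$ with non-negative indices. If $\Phi'(S(\zeta ))=\sum c_i\zeta^i$, this sum equals
$$
\theta \sum\limits_{i\ge 0}c_i\sum\limits_{i<r\le M}\frac 1r=\theta \Phi'(S(1))\log M+O(1).
$$
Since $\Phi'$ has no zeros, we get a contradiction as $M\to \infty$. $\qquad \blacksquare$

\medskip
{\bf 7.2. Proof of Theorem \ref{counter}.} Take $S$ from Lemma \ref{fejer}, and suppose that $\mathcal V\subset \Dom (\sqrt H)$ for every $a$ with $|a-1|\le \ep$. By the closed graph theorem and \eqref{sq}, the inequality
\begin{equation}\label{false}
\int\limits_0^\infty \left\| u-\left( 1+\lambda^2(cB-\partial_xa\partial_x)\right)^{-1}u\right\|^2\frac{d\lambda}{\lambda^3}\le C\left( \| \partial_xu\|^2+c\| u\|^2+c\| \sqrt Bu\|^2\right)
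\end{equation}
holds on $\mathcal V$ with $c=1$ and a finite best constant $C=C(a)$.

The quantity $C(a)$ is invariant under translations in $x$. By Proposition \ref{lions} and Fatou's lemma, it is lower semicontinuous under convergence almost everywhere. It follows that $C(a)$ is bounded. Indeed, otherwise $C(a_i)\to \infty$ for some $a_i$ with compactly supported $a_i-1$. Place infinitely many translates of each $a_i-1$ along the $x$-axis, with gaps tending to infinity, and let $a-1$ be their sum. Each $a_i$ is a limit of translates of $a$, so that $C(a)=\infty$, contrary to our assumption. A dilation in $x$ now gives \eqref{false} for all $c>0$ and all $a$, with one constant.

Let $a=1+\zeta_1b_1+\zeta_2b_2$, where $|b_i(t,x)|\le 1$ and $|\zeta_i|\le \ep /2$. Put
$$
\mathcal E_\lambda =\left( 1+\lambda^2(cB-\partial_x^2)\right)^{-1},\qquad \mathcal M_\lambda =\lambda^2\partial_x^2\mathcal E_\lambda ;
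$$
note that $\| \mathcal M_\lambda \| \le 1$. Expand the resolvent in \eqref{false} into its Neumann series. Cauchy's formula for the coefficient of $\zeta_1\zeta_2$ gives
\begin{equation}\label{second}
\int\limits_0^\infty \left\| \lambda \partial_x\mathcal E_\lambda (b_2\mathcal M_\lambda b_1+b_1\mathcal M_\lambda b_2)\mathcal E_\lambda \partial_xu\right\|^2\frac{d\lambda}\lambda \le C\left( \| \partial_xu\|^2+c\| u\|^2+c\| \sqrt Bu\|^2\right) .
\end{equation}

Fix an integer $d\ge 1$ and $u\in C_0^\infty ((0,d)\times \mathbb R)$. Let $|\beta_1|,|\beta_2|\le 1$, with $\beta_2=0$ for $t<d$. We take
$$
b_1=e^{i(Nx+\omega t)}\beta_1,\quad b_2=e^{-i(Nx+\omega t)}\beta_2,\quad N=\omega^{\alpha /4},\quad c=\omega^{-\alpha /2},
$$
and let $\omega \to \infty$ through multiples of $2\pi$. Then $\mathcal E_\lambda \to Q_\lambda =(1-\lambda^2\partial_x^2)^{-1}$ strongly. Since $\beta_2Q_\lambda \partial_xu=0$, the term with $b_1\mathcal M_\lambda b_2$ disappears in the limit. The conjugate of $\mathcal M_\lambda$ by the exponentials has the symbol
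$$
\frac{-\lambda^2(\xi +N)^2}{1+\lambda^2\left( c\varphi (i\tau +i\omega )+(\xi +N)^2\right)}\longrightarrow -\Phi (S(e^{-i\tau})),
$$
because $c\omega^\alpha =N^2$. So it converges strongly to $-G$, where $Gf(t)=\sum g_mf(t-m)$. By Fatou's lemma,
\begin{equation}\label{para}
\int\limits_0^\infty \| \lambda \partial_xQ_\lambda \beta_2G\beta_1Q_\lambda F\|^2\frac{d\lambda}\lambda \le C\| F\|^2
\end{equation}
for $F=\partial_xu$. By density and Fatou's lemma again, \eqref{para} holds for all $F\in L_2((0,d)\times \mathbb R)$. The constant does not depend on $d$.

Let $q>1$. For $0\le l,j<d$ put
\begin{gather*}
F=e^{iq^lx}\psi (x),\quad \beta_1=e^{-iq^lx}\qquad \text{for }l\le t<l+1,\\
\beta_2=e^{iq^{j+1/2}x}\qquad \text{for }d+j\le t<d+j+1,
\end{gather*}
and let these functions vanish for other $t$. Here $\| \psi \|_{L_2(\mathbb R)}=1$. We let the support of $\widehat \psi$ shrink to the origin, and substitute $s=\lambda q^{j+1/2}$ in the contribution of the $j$-th time interval. Then \eqref{para} yields
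$$
\sum\limits_{j=0}^{d-1}\int\limits_0^\infty \Bigl| \sum\limits_{l=0}^{d-1}\frac{g_{d+j-l}}{1+s^2q^{2l-2j-1}}\Bigr|^2\frac{s\,ds}{(1+s^2)^2}\le Cd.
$$
As $q\to \infty$, only the terms with $l\le j$ survive, and we get
$$
\sum\limits_{j=0}^{d-1}\Bigl| \sum\limits_{r=0}^jg_{d+r}\Bigr|^2\le 2Cd.
$$
But $\sigma_d(S)$ is the arithmetic mean of the inner sums. So $|\sigma_d(S)|^2\le 2C$ for all $d$, which contradicts the choice of $S$. $\qquad \blacksquare$

\end{document}
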